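\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Pk}{\mathcal{P}_k}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\title[Metric lines in jet spaces]{A direction energy method for metric lines in jet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the metric lines of the jet space $J^k(\R,\R)$ by replacing their infinite length with the direction energy of Miura and Rupp. The characterization shows that the conjectured classification of metric lines, which goes back to Bravo-Doddoli and Montgomery, is false for every $k\geq3$. Their conjecture that the cut time is constant along a geodesic fails as well. We also find the correct classification in large step: a homoclinic or direct-type geodesic is a metric line for all large $k$ if and only if none of its ends has order three.
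\end{abstract}

\maketitle

\section{Introduction}

The \emph{jet space} $J^k=J^k(\R,\R)$ is a standard model in sub-Riemannian geometry. It is the space $\R^{k+2}$, with coordinates $(x,z_0,\dots,z_k)$, equipped with the orthonormal horizontal frame
\[
X=\partial_x,\qquad Y=\sum_{i=0}^k\frac{x^i}{i!}\,\partial_{z_i}.
\]
This is a Carnot group of step $k+1$. In particular, $J^1$ is the Heisenberg group and $J^2$ is the Engel group. Put $y:=z_0$. A horizontal curve is determined by its initial point and its projection to the $(x,y)$-plane, and it has the same length as this projection.

Let $\Pk$ be the space of real polynomials of degree at most $k$. We call two planar arcs $\gamma,\sigma$ \emph{$k$-equivalent} if they have the same endpoints and
\[
\int_\sigma W(x)\,dy=\int_\gamma W(x)\,dy\qquad\text{for all }W\in\Pk.
\]
An arc lifts to a length minimizer of $J^k$ exactly when it is shortest in its equivalence class.

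A \emph{metric line} is an isometric embedding of $\R$, that is, a complete unit-speed curve all of whose subarcs are minimizing. Metric lines of Carnot groups arise as blow-ups of minimizers \cite{HL}, which ties them to the regularity problem (see \cite{CJ,RSS,CLN} for recent developments). In step two they are all straight \cite{H}. In the Engel group there is essentially one more, the lift of the borderline elastica \cite{AS}. Bravo-Doddoli and Montgomery \cite{BDM} began the study of general $k$. Their work led to a conjectural classification, of which only parts have been established.

A basic difficulty is that a metric line has infinite length, so that it does not minimize any obvious functional. Miura and Rupp \cite{MR} overcame the same difficulty for geometric flows of complete curves (see also \cite{MR2}). They subtract a null Lagrangian from the length and obtain the \emph{direction energy}, which has the same first variation but can be finite.

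We apply this idea to metric lines. On a $k$-equivalence class, every integral $\int W(x)\,dy$ with $W\in\Pk$ is constant and thus plays the role of a null Lagrangian. We show that these integrals give sharp lower bounds for the direction energy, once $W$ is allowed to depend on the vertical strip occupied by the competitor. The result is a necessary and sufficient condition for being a metric line. We use it both to disprove the conjecture and to find the statement that replaces it in large step.

The paper is organized as follows. Section~\ref{sec:main} states the results and compares them with earlier work. Section~\ref{sec:prelim} collects basic properties of the direction energy. The characterization is proved in Section~\ref{sec:duality}, the counterexamples in Section~\ref{sec:cubic}, and the classification in large step in Section~\ref{sec:stable}. Appendix~\ref{sec:appendix} contains an inequality for polynomials.

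\section{Main results}\label{sec:main}

\subsection{Geodesics and direction energy}

We recall the description of geodesics from \cite{AM,BDM}, which follows from the Pontryagin maximum principle. Every unit-speed minimizer of $J^k$ projects to a solution of
\begin{equation}\label{eq:geodesic}
\dot y=F(x),\qquad \ddot x=-F(x)F'(x),\qquad \dot x^2+F(x)^2=1,
\end{equation}
for some $F\in\Pk$. We call a complete solution $\gamma=(x,y):\R\to\R^2$ a \emph{geodesic}, and we identify it with its lift to $J^k$ for any $k\geq\deg F$.

Straight lines are metric lines. For any other geodesic, the closure of the range of $x$ is a compact interval $H$, with $|F|<1$ in its interior and $|F|=1$ at its endpoints. An endpoint of $H$ at which $F'=0$ is reached only in infinite time, and we call it an \emph{end}. The geodesic is called
\begin{itemize}
\item \emph{periodic} if there is no end;
\item \emph{homoclinic} if there is one end, in which case we call the other endpoint the \emph{tip};
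\item of \emph{direct type} if there are two ends and $F$ has the same value at both;
\item of \emph{turn-back type} if there are two ends and $F$ has opposite values there.
\end{itemize}
The following conjecture originates in \cite{BDM} and is stated in \cite{BD}.

\begin{conjecture}\label{conj}
The metric lines of $J^k$ are precisely the straight lines, the homoclinic geodesics, and the geodesics of direct type.
\end{conjecture}

Periodic and turn-back geodesics are known not to be metric lines \cite{BDM,HL}. Certain geodesics of direct type are shown to be metric lines in \cite{BDM}, and the homoclinic geodesics with $F=\pm(1-bx^{2l})$, $b>0$, are treated in \cite{BD}. Both papers work in a three-dimensional quotient of $J^k$. It is observed in \cite{BD} that minimality fails in this quotient for odd exponents, which leaves the question in $J^k$ undecided. See also Remark~\ref{rem:BD}.

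We call a geodesic \emph{aligned} if it is homoclinic or of direct type. The maps $x\mapsto\pm x+c$ and $y\mapsto-y$ preserve $k$-equivalence. We therefore always normalize an aligned geodesic so that $H=[0,h]$, $x(t)\to0$ as $t\to-\infty$, and $F(0)=1$. We set
\[
V:=1-F.
\]
The \emph{order} of an end is its multiplicity as a zero of $V$, and is at least two.

Following \cite{MR}, the direction energy of a planar curve $\sigma$ with respect to $e_2$ is
\[
D[\sigma]:=\frac12\int_\sigma|\partial_s\sigma-e_2|^2\,ds=\int_\sigma(ds-dy).
\]
Among arcs with the same endpoints, comparing $D$ is the same as comparing length. Aligned geodesics have infinite length but finite direction energy.

\subsection{Characterization of metric lines}

Let $\gamma$ be aligned. Put $n\equiv2$ if $\gamma$ is homoclinic. If $\gamma$ is of direct type, put $n=1$ on $H$ and $n=2$ on $\R\setminus H$. A compact interval is \emph{admissible} if its interior contains the ends of $\gamma$. For an admissible interval $I$ and a polynomial $W$ with $0\leq W\leq2$ on $I$, define
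\begin{equation}\label{eq:E}
\E(I,W):=\int_I n\,\Psi(W)\,dx-\int_\gamma W(x)\,dy,\qquad \Psi(W):=\sqrt{W(2-W)}.
\end{equation}
Since $W(x)\dot y\geq0$ for large $|t|$, we have $\E(I,W)\in[-\infty,\infty)$.

\begin{theorem}\label{thm:criterion}
Let $\gamma$ be a geodesic of $J^k$ that is not a straight line. Then $\gamma$ is a metric line in $J^k$ if and only if it is aligned and, for every admissible interval $I$, there is $W\in\Pk$ such that
\begin{equation}\label{eq:criterion}
0\leq W\leq2\ \text{ on }I\qquad\text{and}\qquad \E(I,W)\geq D[\gamma].
\end{equation}
\end{theorem}

The calibration with $W=V$ on $H$, and the use of $\int(ds-dy)$ as a cost, already appear in \cite{BDM}. The new points are that $W$ varies with $I$ and that the resulting condition is also necessary.

\begin{example}[Borderline elastica]\label{ex:elastica}
For $V=2x^2$ we have $\gamma(t)=(\sech2t,\,t-\tanh2t)$, with $D[\gamma]=2$ and $\int_\gamma x^2dy=-\frac13$. Given $I=[a,b]$, let $r:=\max\{-a,b\}$ and $W:=2x^2/r^2$. Then
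\[
\E(I,W)\geq\tfrac43r+\tfrac23r^{-2}\geq2.
\]
This recovers the result of \cite{AS} that $\gamma$ is a metric line in $J^2$.
\end{example}

\subsection{Counterexamples}

Our second result is an obstruction that persists in every step.

\begin{theorem}\label{thm:cubic}
An aligned geodesic with an end of order three is not a metric line in $J^k$ for any $k\geq\deg F$.
\end{theorem}

Failure of minimality is an open condition, so there are also counterexamples with ends of order two.

\begin{corollary}\label{cor:false}
Conjecture~\ref{conj} holds if and only if $k\leq2$. More precisely, for each $k\geq3$ and all sufficiently small $\delta\geq0$, the homoclinic geodesic with $V=2x^2(x+\delta)$ is not a metric line in $J^k$. For $k\geq5$ the same holds for the geodesic of direct type with $V=x^2(x+\delta)(1-x)^2$ and $H=[0,1]$.
\end{corollary}

\begin{proof}
If $k\leq2$, then every aligned geodesic is a dilation of the one in Example~\ref{ex:elastica}, so the conjecture follows from Theorem~\ref{thm:criterion}.

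For the two families, let $\gamma_\delta$ be the lifted geodesic with $x(0)=\frac12$, $\dot x(0)>0$ and $z_i(0)=0$. By Theorem~\ref{thm:cubic} there is $T>0$ with $\dist(\gamma_0(-T),\gamma_0(T))<2T$. The distance is continuous, and solutions of \eqref{eq:geodesic} depend continuously on $F$. Hence the same inequality holds for $\gamma_\delta$ with small $\delta$.
\end{proof}

\begin{remark}\label{rem:BD}
As we understand it, \cite{BD} also asserts that all geodesics of direct type are metric lines. Corollary~\ref{cor:false} shows that this requires a further hypothesis. Our proofs use no result from \cite{BD}.
\end{remark}

The \emph{cut time} of $\gamma$ at $t_0$ is the supremum of all $\Lambda$ such that $\gamma|_{[t_0,t_0+\Lambda]}$ is minimizing. It is conjectured in \cite{BDM} that the cut time does not depend on $t_0$. This fails even for periodic geodesics.

\begin{corollary}\label{cor:cut}
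For every $k\geq3$ there is a periodic geodesic of $J^k$ whose cut time depends on the starting point.
\end{corollary}

\subsection{Classification in large step}

Increasing $k$ shrinks the equivalence classes, so a metric line in $J^k$ is also one in $J^{k+1}$. Our last result shows that ends of order three are the only obstruction that survives as $k$ grows.

\begin{theorem}\label{thm:stable}
Let $\gamma$ be a geodesic that is not a straight line. Then $\gamma$ is a metric line in $J^k$ for all sufficiently large $k$ if and only if it is aligned and has no end of order three.
\end{theorem}

For instance, the homoclinic geodesic with $F=1-2x^m$, $m\geq2$, is a metric line for large $k$ exactly when $m\neq3$.

\begin{remark}
The threshold for $k$ in Theorem~\ref{thm:stable} is not explicit. By Corollary~\ref{cor:false} it cannot be bounded in terms of $\deg F$, even for cubic polynomials. For fixed $k$ our answer is the finite-dimensional condition \eqref{eq:criterion}, which we do not reduce to a closed-form list of polynomials.
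\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

An arc is an absolutely continuous planar curve defined on a compact interval. We write $\gamma_T:=\gamma|_{[-T,T]}$, and we abbreviate $W(x)\,dy$ to $W\,dy$. The Euclidean norm of the coefficient vector of a polynomial $W$ is denoted by $\|W\|$. The letters $c,C$ stand for positive constants that may change from line to line. If $0\leq W\leq2$, then $\xi_W:=(\Psi(W),1-W)$ is a unit vector.

\subsection{Basic properties of the direction energy}

The Cauchy--Schwarz inequality gives $\Psi(W)|dx|+(1-W)\,dy\leq ds$. Hence
\begin{equation}\label{eq:calibration}
D[\sigma]\geq\int_\sigma\Psi(W)\,|dx|-\int_\sigma W\,dy
\end{equation}
whenever $0\leq W\leq2$ along $\sigma$. Equality holds if $\sigma$ is an arc of a geodesic and $W=1-F$. This is a bound of phase-transition type, similar to those in \cite{M,MR}.

Let $\gamma$ be aligned. Since $|\dot x|=\Psi(V)$, and $x$ covers the interior of $H$ exactly $n$ times,
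\begin{equation}\label{eq:push}
\int_\gamma f(x)\,ds=\int_H\frac{nf}{\Psi(V)}\,dx\qquad\text{for }f\geq0.
\end{equation}
Near an end of order $m$, the function $\Psi(V)$ is comparable to the distance from the end raised to the power $m/2$. Near the tip it is comparable to $(h-x)^{1/2}$. In particular $D[\gamma]=\int_\gamma V\,ds<\infty$.

\begin{lemma}\label{lem:relative}
Let $I\supset H$ be admissible and let $0\leq W\leq2$ on $I$. Then
\[
\E(I,W)-D[\gamma]=2\int_{I\setminus H}\Psi(W)\,dx-R[W],\qquad
R[W]:=\int_H\frac{n\,|\xi_W-\xi_V|^2}{2\Psi(V)}\,dx.
\]
\end{lemma}

\begin{proof}
We have $\frac12|\xi_W-\xi_V|^2=V+W(1-V)-\Psi(W)\Psi(V)$. By \eqref{eq:push} and $dy=(1-V)\,ds$, it follows that $R[W]=D[\gamma]+\int_\gamma W\,dy-\int_Hn\Psi(W)\,dx$.
\end{proof}

Thus $R[W]$ is the direction energy of $\gamma$ relative to the variable direction $\xi_W$.

\section{Duality}\label{sec:duality}

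In this section we prove Theorem~\ref{thm:criterion}. The first step is a converse to \eqref{eq:calibration}, obtained by standard convex duality.

\begin{lemma}\label{lem:duality}
Let $\gamma$ be an arc whose endpoints have abscissae $x_0\leq x_1$, and let $I\supset[x_0,x_1]$ be a compact interval of positive length. Put $\nu=1$ on $[x_0,x_1]$ and $\nu=2$ elsewhere. Then there is $W\in\Pk$ with $0\leq W\leq2$ on $I$ such that
\[
\inf\{D[\sigma]\mid\sigma\text{ is $k$-equivalent to }\gamma\}\leq\int_I\nu\,\Psi(W)\,dx-\int_\gamma W\,dy.
\]
\end{lemma}

\begin{proof}
After a reflection, $\gamma$ starts at $x_0$. Given $f\in L^1(I)$, let $\sigma_f$ be the following arc with the same initial point. Its abscissa moves monotonically from $x_0$ to $\min I$, then to $\max I$, then to $x_1$, and $dy=\nu^{-1}f\,|dx|$. The abscissa covers $I$ with multiplicity $\nu$, so
\[
\int_{\sigma_f}W\,dy=\int_IWf\,dx,\qquad D[\sigma_f]=\int_I\big(\sqrt{\nu^2+f^2}-f\big)\,dx.
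\]

For $\mu$ in the dual space $\Pk^*$, let $e(\mu)$ be the infimum of $D[\sigma_f]$ over all $f$ with $\int_IWf\,dx=\mu(W)$ for every $W\in\Pk$. Every $\mu$ is represented by a polynomial $f$. Hence $e$ is a finite convex function on $\Pk^*$. For $\mu_0(W):=\int_\gamma W\,dy$, the infimum in the statement is at most $e(\mu_0)$.

Let $-W\in\Pk$ be a subgradient of $e$ at $\mu_0$. Then
\[
e(\mu_0)+\mu_0(W)\leq\int_I\big(\sqrt{\nu^2+f^2}-(1-W)f\big)\,dx\qquad\text{for all }f\in L^1(I).
\]
The right-hand side is unbounded below unless $0\leq W\leq2$ on $I$. In that case, pointwise minimization and truncation show that its infimum is $\int_I\nu\Psi(W)\,dx$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
\emph{Step 1: Metric lines are aligned.}
This is known, but it follows quickly from Lemma~\ref{lem:duality}. Let $\gamma$ be a metric line and $I\supset H$. Applying the lemma to $\gamma_T$, we find $G_T=1-W_T\in\Pk$ with $|G_T|\leq1$ on $I$ and
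\[
2T\leq2|I|+\int_{\gamma_T}G_T\,dy.
\]
If $\gamma$ is periodic, the integral is at most $\int_{\gamma_T}|F|\,ds$. The mean of $|F|$ over a period is less than one, so this is a contradiction for large $T$.

If $\gamma$ is of turn-back type with ends $x_\pm$, the integral is at most $T|G_T(x_+)-G_T(x_-)|+o(T)$. Markov's inequality gives $|G_T'|\leq2k^2/|I|$ on $I$. Fixing $I$ with $|I|\geq2k^2|H|$, we obtain $2T\leq T+o(T)$, again a contradiction.

\emph{Step 2: Necessity of \eqref{eq:criterion}.}
Let $\gamma$ be an aligned metric line and let $I$ be admissible. Choose $S$ so large that $x(t)\in I$ and $\dot y(t)>0$ for $|t|\geq S$. For $T\geq S$, Lemma~\ref{lem:duality} gives $W_T\in\Pk$ with $0\leq W_T\leq2$ on $I$ and
\[
D[\gamma_T]\leq\int_I\nu_T\Psi(W_T)\,dx-\int_{\gamma_T}W_T\,dy\leq\int_I\nu_T\Psi(W_T)\,dx-\int_{\gamma_S}W_T\,dy.
\]
Here $\nu_T\to n$ in $L^1(I)$. Along a sequence $T\to\infty$ we have $W_T\to W$ in $\Pk$. Passing to the limit, and then letting $S\to\infty$, gives $D[\gamma]\leq\E(I,W)$.

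\emph{Step 3: Sufficiency of \eqref{eq:criterion}.}
Suppose that $\gamma$ is aligned but is not a metric line. Replacing some $\gamma_T$ with a shorter $k$-equivalent arc, we obtain a complete curve $\sigma$ with $D[\sigma]<D[\gamma]$.

Far out on each tail of $\sigma$, insert a segment parallel to the $x$-axis that passes slightly beyond the corresponding end and returns. These segments do not change any integral $\int W\,dy$. They can be taken so short that $D[\sigma]<D[\gamma]$ still holds.

The range $I$ of $x$ along $\sigma$ is now admissible, and almost every point of $I$ is attained at least $n$ times. By \eqref{eq:calibration} and the area formula, every $W\in\Pk$ with $0\leq W\leq2$ on $I$ satisfies $\E(I,W)\leq D[\sigma]<D[\gamma]$. Thus \eqref{eq:criterion} fails for $I$.
\end{proof}

\section{Ends of order three}\label{sec:cubic}

Beyond an end of odd order the polynomial $V$ is negative, so it cannot serve as $W$. When the order is three, correcting $V$ costs more relative direction energy than the larger interval provides.

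\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
For a geodesic of direct type, condition \eqref{eq:criterion} is invariant under $x\mapsto h-x$. We may thus assume that the end of order three is $0$. Constants in this proof depend only on $V$ and $k$.

Let $\eps>0$ be small, and suppose that $W\in\Pk$ satisfies \eqref{eq:criterion} for $I=[-\eps,h+\eps^3]$. Put $\rho:=\|W-V\|$. Since $n/\Psi(V)\geq1$ and $\Psi\leq1$, Lemma~\ref{lem:relative} yields
\begin{equation}\label{eq:cubic}
c\rho^2\leq\frac12\int_H(W-V)^2dx\leq R[W]\leq2\int_{-\eps}^0\Psi(W)\,dx+2\eps^3.
\end{equation}

In particular $R[W]<\infty$. As $1/\Psi(V)$ is not integrable at $0$, this forces $W(0)=0$. Then $W'(0)=0$, because $W\geq0$ near $0$. Hence $|W-V|\leq C\rho x^2$ on $[-\eps,0]$, where also $V\leq-c|x|^3$.

From $W(-\eps)\geq0$ we get $\rho\geq c\eps$. Moreover $W\leq C\rho\eps^2$ on $[-\eps,0]$. Therefore \eqref{eq:cubic} gives
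\[
c\rho^2\leq C\eps^2\sqrt\rho+2\eps^3\leq C\sqrt\eps\,\rho^2.
\]
Since $\rho>0$, this is impossible for small $\eps$. Theorem~\ref{thm:criterion} now gives the claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cut}]
Let $V_\delta:=2(x^3-\delta^3)$. For small $\delta>0$, the geodesic $\gamma_\delta$ with $F=1-V_\delta$ and $H=[\delta,(1+\delta^3)^{1/3}]$ is periodic. As in the proof of Corollary~\ref{cor:false}, there is $T>0$ such that, for all small $\delta$, some arc of $\gamma_\delta$ of length $2T$ is not minimizing. The cut time at its initial point is at most $2T$.

Now let $\beta$ be an arc of $\gamma_\delta$ of length $\Lambda:=2T+1$ that starts at $x=2\delta$ with $\dot x>0$. On $[2\delta,3\delta]$ we have $0<V_\delta\leq C\delta^3$. So for small $\delta$, the abscissa of $\beta$ increases and stays in $[2\delta,3\delta]$, and $D[\beta]\leq C\Lambda\delta^3$.

If $\sigma$ is $k$-equivalent to $\beta$ and not longer, then
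\[
\int_\sigma|dx|\leq(2\Lambda D[\sigma])^{1/2}\leq C\Lambda\delta^{3/2}<\delta.
\]
Thus $0\leq V_\delta\leq2$ along $\sigma$. Since $\beta$ is monotone in $x$, \eqref{eq:calibration} gives
\[
D[\sigma]\geq\int_\beta\Psi(V_\delta)\,dx-\int_\beta V_\delta\,dy=D[\beta].
\]
Hence $\beta$ is minimizing, and the cut time at its initial point is at least $2T+1$.
\end{proof}

\section{Minimality in large step}\label{sec:stable}

Throughout this section, $\gamma$ is aligned and has no end of order three. We verify \eqref{eq:criterion} first for intervals close to $H$, where it is nearly an equality, and then for all intervals by compactness.

\subsection{Perturbation of the ends}

Let $\eps>0$, and let $w=x^m+p$ be a polynomial that is nonnegative on $[-\eps,\infty)$. We set
\[
\G:=\int_{-\eps}^0\sqrt w\,dx,\qquad
\ell(x):=\frac{(\sqrt{w(x)}-x^{m/2})^2}{2x^{m/2}}\quad(x>0).
\]
These are the leading-order models, at an end of order $m$, for the two terms in Lemma~\ref{lem:relative}. The next lemma is proved in Appendix~\ref{sec:appendix}.

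\begin{lemma}\label{lem:odd}
Let $m\geq5$ be odd. There are an integer $j>\frac m2-1$ and a constant $C_m$ with the following property. Given $M>0$, for all sufficiently small $\eps>0$ there is a polynomial $p$ of degree less than $m$, divisible by $x^j$, such that $w=x^m+p\geq0$ on $[-\eps,\infty)$, $\G\leq C_m\|p\|$, and
\begin{equation}\label{eq:odd}
\G-\int_0^1\ell\,dx\geq M\Big(\eps\G+\int_0^1x\ell\,dx+\|p\|^2\Big).
\end{equation}
Moreover, $\|p\|\to0$ as $\eps\to0$.
\end{lemma}

\begin{proposition}\label{prop:ends}
Let $M>0$. Put $I=[-\eps,h]$ if $\gamma$ is homoclinic, and $I=[-\eps,h+\tilde\eps]$ if it is of direct type. If $\eps,\tilde\eps>0$ are sufficiently small, then there is a polynomial $W$ with $\deg W\leq\deg V$ and $0\leq W\leq2$ on $I$ such that
\[
\E(I,W)\geq D[\gamma]+M\|W-V\|^2.
\]
\end{proposition}

\begin{proof}
Constants in this proof depend only on $V$. Let $M'$ be a large number, to be fixed at the end.

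\emph{Step 1: Construction.}
Write $V=x^mU$ with $U(0)>0$. If $m$ is odd, let $w=x^m+p$ be given by Lemma~\ref{lem:odd} with constant $M'$. If $m$ is even, put $p=0$ and $w=x^m$.

For direct type, choose $\tilde w=x^{\tilde m}+\tilde p$ in the same way for $\tilde\eps$ and the order $\tilde m$ of the end $h$. In the homoclinic case put $\tilde p=0$. Define
\[
W:=\lambda\,w\,U,\qquad
\lambda:=\begin{cases}h^m/w(h)&\text{(homoclinic)},\\ \tilde w(h-x)/(h-x)^{\tilde m}&\text{(direct type)},\end{cases}
\]
and $\rho:=\|p\|+\|\tilde p\|$. Then $W$ is a polynomial with $\deg W\leq\deg V$ and $\|W-V\|\leq C\rho$. For small $\eps,\tilde\eps$ we have $W\geq0$ on $I$, and $|\lambda-1|\leq C\rho$ on $[-\eps,h/2]$.

In the homoclinic case $W(h)=V(h)$. We have $V<2$ on $H$, except possibly at the tip, and there $V'>0$ if $V=2$. It follows that $W\leq2$ on $I$ when $\eps,\tilde\eps$ are small.

\emph{Step 2: Estimate away from the ends.}
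Fix $\delta\in(0,\min\{1,h/3\})$ such that $V\leq\frac12$ at the points of $H$ within distance $\delta$ of an end. At these points $W\leq1$ for small $\rho$.

On $H$ we have $|\xi_W-\xi_V|\leq C|W-V|/\Psi(V)$, and near the tip $|W-V|\leq C\rho(h-x)$. So the part of $R[W]$ at distance at least $\delta$ from the ends is at most $C\rho^2$.

\emph{Step 3: Estimate near an end.}
On $[0,\delta]$ we have $V,W\leq\min\{1,Cx\}$. The vector $\xi_W$ makes the angle $2\arcsin\sqrt{W/2}$ with $e_2$, so $|\xi_W-\xi_V|\leq\sqrt2(1+Cx)|\sqrt W-\sqrt V|$. Hence
\[
\frac{|\xi_W-\xi_V|^2}{2\Psi(V)}\leq\sqrt{2U(0)}\,(1+Cx)\,\frac{(\sqrt{\lambda w}-x^{m/2})^2}{2x^{m/2}}.
\]
Both $(\sqrt w-x^{m/2})^2$ and $x^{m/2}|\sqrt w-x^{m/2}|$ are at most $|p|$. Expanding the square, we get
\[
(\sqrt{\lambda w}-x^{m/2})^2\leq(\sqrt w-x^{m/2})^2+C\rho|p|+C\rho^2x^m.
\]
Since $j>\frac m2-1$, we have $\int_0^1|p|x^{-m/2}dx\leq C\rho$. As $n\leq2$, the contribution of $[0,\delta]$ to $R[W]$ is therefore at most
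\[
2\sqrt{2U(0)}\int_0^1(1+Cx)\ell\,dx+C\rho^2.
\]

If $m$ is even, then $\ell=0$. If $m$ is odd, then $\G\leq C\rho$, and so
\[
2\int_{-\eps}^0\Psi(W)\,dx\geq2\sqrt{2U(0)}\,(1-C\eps-C\rho)\G\geq2\sqrt{2U(0)}\,(1-C\eps)\G-C\rho^2.
\]
For $M'\geq C$, inequality \eqref{eq:odd} applies. In both cases, the interval $[-\eps,\delta]$ contributes at least $cM'\|p\|^2-C\rho^2$ to the right-hand side of the identity in Lemma~\ref{lem:relative}.

For direct type, the same estimate holds at $h$ by symmetry. Summing up, we obtain $\E(I,W)-D[\gamma]\geq(cM'-C)\rho^2$. The claim follows by choosing $M'$ large.
\end{proof}

\subsection{Perturbation of the tip}

In the homoclinic case, $I$ may also stop short of the tip or extend beyond it. We move the tip by a polynomial change of variable.

\begin{proposition}\label{prop:tip}
Let $\gamma$ be homoclinic. There is an integer $N$ such that \eqref{eq:criterion} holds, with a polynomial of degree at most $N\deg V$, for every admissible interval sufficiently close to $H$.
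\end{proposition}

\begin{proof}
Let $m$ be the order of the end. For $N\geq m$, put $\psi(x):=(x/h)^N$ and $\phi_\tau(x):=x+\tau\psi(x)$. For small $|\tau|$, the map $\phi_\tau$ has an inverse $\chi_\tau$ on a fixed neighborhood of $H$, and $\chi_\tau=\mathrm{id}-\tau\psi+\tau^2\psi\psi'+O(\tau^3)$ in $C^1$. Consider the smooth function
\[
g(\tau):=2\int_0^h\Psi(V)\chi_\tau'\,dx-\int_\gamma V\circ\phi_\tau\,dy.
\]
We have $g(0)=D[\gamma]$. Using \eqref{eq:push} and $\Psi'(V)=(1-V)/\Psi(V)$, we compute
\begin{align*}
g'(0)&=-2\int_0^h\big(\Psi(V)\psi\big)'\,dx=0,\\
g''(0)&=2\int_0^h\Psi(V)(\psi^2)''\,dx-2\int_0^h\frac{V''\psi^2(1-V)}{\Psi(V)}\,dx.
\end{align*}
The second integral in $g''(0)$ is bounded uniformly in $N\geq m$. The first has a nonnegative integrand. For large $N$ it is at least $cN^{1/2}$, as one sees by restricting it to $1-\frac2N\leq\frac xh\leq1-\frac1N$. We fix $N$ with $g''(0)>0$. Then $g(\tau)\geq D[\gamma]+c\tau^2$ for small $|\tau|$. From now on, constants depend only on $V$ and $N$.

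Let $I=[a,b]$ be close to $H$, with $a<0$. Put $\tau:=(h-b)/\psi(b)$ and $\eps:=-\phi_\tau(a)>0$, so that $\phi_\tau(I)=[-\eps,h]$. If $m$ is even, then $0\leq V\circ\phi_\tau\leq2$ on $I$ and $\E(I,V\circ\phi_\tau)\geq g(\tau)\geq D[\gamma]$, as required.

If $m$ is odd, let $W$ be given by Proposition~\ref{prop:ends}, and put $P:=W-V$. Then $0\leq W\circ\phi_\tau\leq2$ on $I$. A change of variable gives
\[
\E(I,W\circ\phi_\tau)=\E([-\eps,h],W)+g(\tau)-g(0)+Z,
\]
where
\begin{align*}
Z&:=2\int_0^h\big(\Psi(W)-\Psi(V)\big)(\chi_\tau'-1)\,dx+2\int_{-\eps}^0\Psi(W)(\chi_\tau'-1)\,dx\\
&\qquad-\int_\gamma(P\circ\phi_\tau-P)\,dy.
\end{align*}
We have $|\chi_\tau'-1|\leq C|\tau||x|^{N-1}$, and on $H$,
\[
|\Psi(W)-\Psi(V)|\leq\frac{C\|P\|}{\Psi(V)},\qquad|P\circ\phi_\tau-P|\leq C|\tau|\|P\|x^N.
\]
The function $x^{N-1}/\Psi(V)$ is integrable on $H$. Moreover $\eps^N\leq\eps^m\leq C\|P\|$, because $W(-\eps)\geq0$ and $V(-\eps)\leq-c\eps^m$. Hence $|Z|\leq C|\tau|\|P\|$, and
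\[
\E(I,W\circ\phi_\tau)\geq D[\gamma]+M\|P\|^2+c\tau^2-C|\tau|\|P\|.
\]
This is at least $D[\gamma]$ if $M$ is chosen large enough.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
The ``only if'' part follows from Theorems~\ref{thm:criterion} and~\ref{thm:cubic}. For the converse, recall that a metric line in $J^k$ is also one in $J^{k+1}$. Suppose that $\gamma$ is not a metric line for any $k\geq\deg V$. Then for each such $k$ there is an admissible interval $I_k$ for which no $W\in\Pk$ satisfies \eqref{eq:criterion}.

\emph{Step 1: The intervals $I_k$ are bounded.}
For an admissible interval $I$ with $|I|\geq1$, take $W:=V^2/\max_IV^2$. Then $\Psi(W)\geq\sqrt W$ on $I$. By the equivalence of norms on polynomials of degree at most $\deg V$, we have $\int_I\sqrt W\,dx\geq c|I|$. Also $\max_I|V|\geq c$, so $\int_\gamma W\,dy\leq C$. Thus $\E(I,W)\geq c|I|-C$, which bounds $|I_k|$ for $k\geq2\deg V$.

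After passing to a subsequence, $I_k$ converges to a compact interval $I_*$, possibly a point, that contains the ends. Propositions~\ref{prop:ends} and~\ref{prop:tip} show that $I_*\neq H$.

\emph{Step 2: Reduction to continuous functions.}
Consider continuous functions $q$ on $I_*\cup H$ such that $q>0$ and $V^2q<2$ on $I_*$. Since $\int_\gamma V^2ds<\infty$, formula \eqref{eq:E} defines $\E(I_*,V^2q)$, and this number is continuous in $q$ with respect to the uniform norm.

It suffices to find such a $q$ with $\E(I_*,V^2q)>D[\gamma]$. Indeed, by the Weierstrass theorem we may then take $q$ to be a polynomial. The polynomial $W=V^2q$ satisfies \eqref{eq:criterion} for all admissible intervals near $I_*$, contradicting the choice of $I_k$ for large $k$.

\emph{Step 3: Choice of $q$.}
Suppose first that $H\not\subset I_*$. Let $\zeta\geq0$ be a nonzero continuous function supported in the interior of $H\setminus I_*$. Take $q=q_0-AF\zeta$ with a small constant $q_0>0$. Then $\E(I_*,V^2q)$ equals a constant plus $A\int_\gamma V^2F^2\zeta\,ds$, which tends to $\infty$ as $A\to\infty$.

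Suppose next that $H\subsetneq I_*$. Put
\[
S:=\max\{|V|,V^2/2\}+\dist(\cdot,H),\qquad q_\eta:=\frac1{\eta+S}\quad(\eta>0).
\]
Then $V^2q_\eta<2$. On $H$ we have $S=V$, so $V^2q_\eta$ increases to $V$ as $\eta\to0$. Outside $H$ it converges to $V^2/S$, which lies in $(0,2)$ almost everywhere. By dominated convergence,
\[
\E(I_*,V^2q_\eta)\to D[\gamma]+2\int_{I_*\setminus H}\Psi(V^2/S)\,dx>D[\gamma].
\]
This completes the proof.
\end{proof}

\appendix

\section{A technical lemma}\label{sec:appendix}

Here we prove Lemma~\ref{lem:odd}. We construct $w=x^m+p$ for $\eps=1$ and then pass to $w_\eps(x):=\eps^mw(x/\eps)$. Quantities belonging to $w_\eps$ carry the index $\eps$. Thus $\G_\eps=\eps^{m/2+1}\G$ and $\ell_\eps(x)=\eps^{m/2}\ell(x/\eps)$. We will use
\begin{equation}\label{eq:ell}
\ell=x^{m/2}+\frac{p}{2x^{m/2}}-\sqrt w=\frac{p^2}{2x^{m/2}(\sqrt w+x^{m/2})^2}\leq\frac{|p|}{2x^{m/2}}.
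\end{equation}

In every case below, $\G\leq1$, and the lowest term of $p$ has degree $j>\frac m2-1$ and coefficient at least $\frac14$. Hence $\|p_\eps\|\geq\frac14\eps^{m-j}\geq\frac14\G_\eps$ for $\eps\leq1$. It remains to check nonnegativity and \eqref{eq:odd}.

For $m\neq7$ we will find a fixed $p$ such that $w\geq0$ on $[-1,\infty)$ and
\begin{equation}\label{eq:model}
2\deg p<\frac{3m}2-1,\qquad\G>\int_0^\infty\ell\,dx.
\end{equation}
This suffices. The left-hand side of \eqref{eq:odd} is then at least $c\eps^{m/2+1}$. Each term on the right is $o(\eps^{m/2+1})$. For $\int_0^1x\ell_\eps\,dx$ this follows by dominated convergence, and for $\|p_\eps\|^2=O(\eps^{2(m-\deg p)})$ it follows from the bound on the degree.

\subsection{The case $m=5$}

Take $p=\frac14x^2-\frac34x^3$. Then $w=f^2$ on $[-1,\infty)$, where $f:=x(x-\frac12)\sqrt{x+1}$. Consider
\[
\Phi(X):=\int_{-1}^Xf\,dx-\int_0^X\Big(x^{5/2}+\frac p{2x^{5/2}}\Big)dx.
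\]
The first integral is $(X+1)^{3/2}$ times a polynomial. So for large $X$, the function $\Phi$ has a convergent expansion in the powers $X^{i+1/2}$ with integers $i$. By \eqref{eq:ell}, $\Phi'(X)=-\ell(X)=O(X^{-3/2})$, so only negative powers occur and $\Phi(X)\to0$. Therefore
\[
\G-\int_0^\infty\ell\,dx=\int_{-1}^\infty(|f|-f)\,dx>0,
\]
which gives \eqref{eq:model}.

\subsection{The case $m=9$}

Take $p=\frac14x^4(1-x)^2$. For $u\in[0,1]$ we have $w(-u)\geq u^5(1-u^4)$, so
\[
\G\geq\int_0^1u^{5/2}(1-u^4)\,du=\frac{16}{105}.
\]
By \eqref{eq:ell} and $p\geq0$, we have $\ell\leq\frac18x^{-1/2}(1-x)^2$ on $(0,1)$ and $\ell\leq\frac1{128}x^{-3/2}$ on $(1,\infty)$. Hence $\int_0^\infty\ell\,dx\leq\frac2{15}+\frac1{64}<\frac{16}{105}$, and \eqref{eq:model} holds.

\subsection{The case $m\geq11$}

Choose the even integer $j$ so that $(m,j)$ is one of
\[
(11+6i,\,6+4i),\qquad(13+6i,\,8+4i),\qquad(15+6i,\,8+4i),
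\]
with an integer $i\geq0$. Take $p=\frac12x^j(1-x)$, and put
\[
s:=m-j\geq5,\qquad\alpha:=j-\frac m2,\qquad\beta:=\frac{3m}2-2j-3=\frac{3s-j}2-3.
\]
In the three cases, $(\alpha-i,\beta-i)$ equals $(\frac12,\frac32)$, $(\frac32,\frac12)$ and $(\frac12,\frac72)$, respectively. In particular $\beta>0$, which is the bound on the degree in \eqref{eq:model}.

For $u\in[0,1]$ we have $w(-u)\geq u^{j+1}(1-u^{s-1})$. Using $\beta>0$, we get
\[
\G\geq\int_0^1u^{(j+1)/2}(1-u^{s-1})\,du=\frac{4(s-1)}{(j+3)(j+2s+1)}\geq\frac4{5(j+3)}.
\]
On $(0,1)$ we have $p\geq0$ and $\ell\leq\frac14x^\alpha(1-x)$. On $(1,\infty)$, the inequality $x^s\geq5(x-1)$ gives $w\geq\frac9{10}x^m$. Hence $(\sqrt w+x^{m/2})^2\geq\frac{15}4x^m$ and $\ell\leq\frac1{30}x^{-\beta-3}(x-1)^2$ there. Consequently,
\[
(j+3)\int_0^\infty\ell\,dx\leq\frac{j+3}{4(\alpha+1)(\alpha+2)}+\frac{j+3}{15\beta(\beta+1)(\beta+2)}.
\]
For $i=0$ the right-hand side is less than $0.65$, $0.71$ and $0.75$, respectively. When $i$ increases by one, its two terms are multiplied by
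\[
\frac{(j+7)(\alpha+1)}{(j+3)(\alpha+3)}\qquad\text{and}\qquad\frac{(j+7)\beta}{(j+3)(\beta+3)}.
\]
Both factors are at most one, since $2\alpha\leq j$ and $4\beta\leq3(j+3)$. So the right-hand side is always less than $\frac45$, and \eqref{eq:model} holds.

\subsection{The case $m=7$}

In this case we let the model depend on $\eps$. For $0<\theta\leq\frac12$, take $p=x^4(1-\theta-\theta x)$, so that
\[
w=x^4Q,\qquad Q:=x^3+1-\theta(1+x).
\]
Then $Q(-1)=0$, $Q(-u)\geq u-u^3$ for $u\in[0,1]$, and $Q>0$ on $[0,\infty)$. Since $3x^2=Q'+\theta$, formula \eqref{eq:ell} gives, for $X>0$,
\[
\G-\int_0^X\ell\,dx=\frac29Q(X)^{3/2}+\frac\theta3\int_{-1}^X\sqrt Q\,dx-\frac29X^{9/2}-\frac{1-\theta}3X^{3/2}+\frac\theta5X^{5/2}.
\]
By convexity, $Q(X)^{3/2}\geq X^{9/2}+\frac32X^{3/2}(1-\theta-\theta X)$. Also $\sqrt Q-x^{3/2}\geq-\theta x^{-1/2}$ for $x>0$. Hence
\[
\G-\int_0^X\ell\,dx\geq\frac\theta3\Big(\int_{-1}^0\sqrt Q\,dx+\int_0^X(\sqrt Q-x^{3/2})\,dx\Big)\geq\frac\theta3\Big(\frac14-2\theta\sqrt X\Big).
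\]
Choose $X=1/\eps$ and $\theta=\kappa\sqrt\eps$ with $0<\kappa\leq\frac1{16}$. After scaling, we obtain
\[
\G_\eps-\int_0^1\ell_\eps\,dx\geq\frac\kappa{24}\,\eps^5.
\]

On the other hand, \eqref{eq:ell} gives $\ell\leq1$ on $(0,1)$ and $\ell\leq x^{-5/2}+\theta^2x^{-1/2}$ on $(1,\infty)$. Moreover $p_\eps=(1-\theta)\eps^3x^4-\theta\eps^2x^5$. It follows that
\[
\eps\G_\eps+\int_0^1x\ell_\eps\,dx+\|p_\eps\|^2\leq C\big(\eps^{11/2}+\kappa^2\eps^5\big)
\]
with an absolute constant $C$. Choosing first $\kappa$ and then $\eps$ small in terms of $M$ proves \eqref{eq:odd}. This completes the proof of Lemma~\ref{lem:odd}. \qed

\end{document}
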